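\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{corollary}[theorem]{Corollary}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\first}{first}
\newcommand{\fcfs}{\mbox{\sc fcfs}}
\newcommand{\low}{\underline{p}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bits}{\{0,1\}}

\title{First Come First Served\\ for Coding with Mismatched Distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
How well can one compress when the encoder and the decoder disagree about the distribution?
In {\em Mismatched Source Coding (MSC)}, a message consists of $n$ items from an alphabet of size $N$.
The encoder predicts the $t$th item by a distribution $p_t$.
The decoder has a different prediction $q_t$, unknown to the encoder, which it obtains only after decoding the earlier items.
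The two agree on each probability to within a factor of $2^\Delta$.
Decoding must never fail.

We show that the worst-case price of the mismatch is exactly $2\Delta$ bits per item, for every $\Delta>0$,
and that a deterministic polynomial-time code achieves it.
The decoder is {\em First Come First Served} (\fcfs):
it simulates a stream of requests from $q_t$ and outputs the first item requested.
The codeword is a compressed description of the randomness for these simulations.
Its length is at most $\sum_t \log_2(1/p_t(x_t)) + 2\Delta n + O(n^{21/22}\log^2(nN))$ on every message $x$.
The matching lower bound holds even with shared randomness and unlimited computation.
For one-pass decoders it holds even when the mismatch is random and rare errors are allowed.

For compression with a neural model whose logits are reproducible only to within $\epsilon$,
the optimal overhead is therefore $2\epsilon$ nats per token.
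\end{abstract}

\section{Introduction}\label{sec:intro}

Huffman coding and arithmetic coding require both ends of a channel to hold exactly the same distribution.
Khare, Mathieu and Young~\cite{KMY} asked what can be done when the distribution is hidden,
and showed that the order in which items are first requested is nearly as useful as the distribution itself.
There, both ends still watch the same requests.
Often each end has only its own estimate.
Two speakers have different priors~\cite{JKKS},
and two machines running one language model get slightly different predictions~\cite{AT1,AT2}.
An arbitrarily small disagreement can derail an arithmetic decoder for the rest of the message.

We study the following problem, {\em Mismatched Source Coding (MSC)}.
The encoder is given a message $x=(x_1,\ldots,x_n)\in[N]^n$ and distributions $p_1,\ldots,p_n$ on $[N]$,
and outputs a binary codeword.
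The decoder is given $n$, $N$, the codeword, and distributions $q_1,\ldots,q_n$.
It must output $x$ whenever each $q_t$ is close to $p_t$.
A decoder is {\em one-pass} if it outputs $x_t$ before seeing $q_{t+1}$.
This is what is needed when $q_{t+1}$ comes from running a model on $x_1,\ldots,x_t$.

Two notions of closeness are in use.
Distributions are {\em $\Delta$-close} if $2^{-\Delta}\le q(y)/p(y)\le 2^\Delta$ for every item $y$~\cite{JKKS,HS}.
They have {\em logit mismatch $\epsilon$} if they are the softmaxes of two vectors at $\ell_\infty$ distance at most $\epsilon$~\cite{AT1,AT2}.
We work with a notion that covers both.
Say that $q$ has {\em distortion at most $\rho$} from $p$ if
\[
\frac{q(y)}{q(z)} ~\le~ \rho\,\frac{p(y)}{p(z)} \qquad\text{for all items } y,z.
\]
The first notion gives $\rho=2^{2\Delta}$ and the second gives $\rho=e^{2\epsilon}$.
The {\em price} of mismatch is the number of bits per item
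by which the best code's expected length exceeds the entropy of the encoder's source,
as $n\to\infty$, in the worst case over alphabets and sources.

We show that the price is exactly $\log_2\rho$ under each of the three notions.
For the upper bound we give a deterministic code with a polynomial-time encoder and a polynomial-time one-pass decoder.
On every input its codeword has length at most
\[
\sum_{t=1}^n \log_2\frac{1}{\low_t} ~+~ O\big(n^{21/22}\log^2(nN)\big),
\qquad\text{where}\quad
\low_t=\frac{p_t(x_t)}{p_t(x_t)+\rho\,(1-p_t(x_t))}~\ge~\frac{p_t(x_t)}{\rho}
\]
(Thm.~\ref{thm:code}).
Here $\low_t$ is the least probability that an admissible $q_t$ can give to $x_t$.
So, up to the lower-order term, the encoder does as well as if it were told
the least favorable decoder's distributions and used arithmetic coding.

The two ends never try to agree on a distribution.
The decoder simulates requests from its own $q_t$, using a short seed, and applies \fcfs.
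A fraction of about $\low_t$ of the seeds make $x_t$ come first under every admissible $q_t$ (\S\ref{sec:fcfs}).
The encoder picks one such seed for each position, in such a way that the whole list of seeds has a short description.
Reading this description requires no knowledge of any distribution (\S\ref{sec:seeds}).

The lower bound (\S\ref{sec:lower}) holds for every $\rho>1$.
It also shows that the price is not an artifact of adversarial mismatch.
A one-pass decoder can be made to pay the same price when the $q_t$ are random perturbations, chosen independently of the message.

\subsection*{Related work.}

\paragraph{Uncertain priors.}
For a single item, Juba, Kalai, Khanna and Sudan~\cite{JKKS} gave a code of expected length $H(p)+2\Delta+O(1)$ that uses shared randomness.
Applied item by item, it loses a constant per item however small $\Delta$ is.
Applied to a whole message from a product source, it loses only $2\Delta n+O(1)$.
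So the rate we achieve was already known to be attainable with shared randomness,
by a decoder that searches exponentially many messages.
Haramaty and Sudan~\cite{HS} asked whether a deterministic code can perform comparably,
and achieved $O(H(p)+\Delta+\log\log N)$; see also~\cite{Golowich}.
Our code answers their question in the amortized sense, with the optimal constants and in polynomial time.
(That amortization can remove shared randomness is a theme of~\cite{FKNN}.)
Braverman and Juba~\cite{BJ} showed that, for one item, error-free codes must lose $2\Delta$ bits up to lower-order terms as $\Delta\to\infty$.
Such a bound does not determine the price for a fixed $\Delta$, and in applications $\Delta$ is small.

\paragraph{Model-driven compression.}
Adler and Tang~\cite{AT1,AT2} introduced the logit-mismatch model and an efficient one-pass code for it, PMATIC.
It writes each item as $\lceil\log_2N\rceil$ bits, rounds each bit's probability to a bin,
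and sends helper bits that resolve probabilities near bin boundaries.
As a rough guide, bins of width $w$ lose order $w^2$ to rounding and at least order $\epsilon/w$ to helper bits,
which suggests that rounding cannot get below order $\epsilon^{2/3}$ per bit.
Hu and Tang~\cite{HT} instead send, for each item, a range containing its probability and a string identifying it within that range.
We know of no earlier efficient code with overhead $O(\epsilon)$ per item.

\paragraph{Techniques.}
Using shared exponential clocks to make two parties sample alike is a standard idea,
related to min-wise hashing~\cite{Broder} and central to the Poisson functional representation and matching lemmas~\cite{LE,LA}.
The same clocks generate the sampling without replacement that underlies~\cite{KMY}.
We shorten the seeds with Nisan's generator, fixing its hash functions one at a time as he does~\cite{Nisan1,Nisan2}.

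Compressing the seeds amounts to searching a hitting set for combinatorial rectangles (compare~\cite{LLSZ}),
and is a relative of coding with side information at the encoder~\cite{GP}.
We use Ar{\i}kan's polar transform~\cite{Arikan},
which was applied to lossy compression in~\cite{KU} and to channel simulation in~\cite{SBPW}.
The potential $\sqrt{z(1-z)}$ comes from the analysis of the speed of polarization~\cite{HAU,GX}.
We need a deterministic guarantee for worst-case inputs, so we prove a self-contained version.

\subsection*{Open problems.}
We do not settle the single-item question of Haramaty and Sudan:
can a deterministic code have length bounded in terms of $H(p)$ and $\Delta$ alone?
Our code is also far from practical, since the encoder's running time is a polynomial of high degree and the lower-order term decays slowly.
Can that term be made polylogarithmic, with a near-linear-time encoder?
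What is the exact price for a fixed alphabet size?

\subsection*{Preliminary.}
Logarithms are base 2, $H$ denotes entropy, and $n,N\ge2$.
All distributions $p_t$ and $q_t$ have full support.
For running times, they and $\rho$ are rationals written in binary.
(Rounding $\rho$ up by a factor of at most $1+1/n$ costs $O(1)$ bits in total.)

\section{FCFS tolerates mismatch}\label{sec:fcfs}

This section constructs the rule by which the decoder turns a seed and a distribution into an item.

\begin{theorem}\label{thm:fcfs}
For each $n$ and $N$ there are an integer $b=O(\log(nN))$ and a polynomial-time function $\first(\kappa,s,q)\in[N]$,
whose arguments are a {\em key} $\kappa$ of $O(\log^2(nN))$ bits, a {\em seed} $s\in\bits^b$, and a distribution $q$, such that the following holds.
Given $\rho$, $x$ and $p_1,\ldots,p_n$, a deterministic polynomial-time algorithm finds a key $\kappa$
and sets $\Gamma_1,\ldots,\Gamma_n\subseteq\bits^b$ such that, for each $t$,
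\begin{itemize}
\item[(i)] $\first(\kappa,s,q)=x_t$ for every $s\in\Gamma_t$ and every $q$ with distortion at most $\rho$ from $p_t$, and
\item[(ii)] $|\Gamma_t|/2^b\ge\low_t-1/(16n^2N)$.
\end{itemize}
\end{theorem}

The proof has three steps.
\begin{enumerate}
\item {\em With ideal randomness, $x_t$ comes first by a safe margin with probability exactly $\low_t$.}
\item {\em Rounding each item's clock to one of polynomially many values changes this probability very little.}
\item {\em The rounded clocks can be generated from a short seed.}
Once the clock of $x_t$ is fixed, safety is a separate condition on each other clock, and such conditions are easy to fool.
\end{enumerate}

Give each item $y$ a {\em clock} $E_y\ge0$.
Under distribution $q$, say that $y$ is first requested at time $E_y/q(y)$.
When the clocks are independent exponentials with mean 1,
these are the first-request times in a Poisson stream of i.i.d.~requests from $q$.
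\fcfs{} outputs the item with the earliest time, breaking ties by index.
Call the clocks {\em safe for position $t$} if
\begin{equation}\label{eq:safe}
\rho\,E_{x_t}/p_t(x_t) ~<~ E_y/p_t(y)\qquad\text{for all } y\ne x_t.
\end{equation}

\begin{lemma}\label{lem:race}
If the clocks are safe for position $t$, then \fcfs{} outputs $x_t$ under every $q$ with distortion at most $\rho$ from $p_t$.
Independent exponential clocks with mean 1 are safe with probability $\low_t$.
\end{lemma}
\begin{proof}
For $y\ne x_t$ we have $E_{x_t}\,q(y)/q(x_t)\le\rho E_{x_t}\,p_t(y)/p_t(x_t)<E_y$, so $x_t$ precedes $y$.
With exponential clocks, the left side of~\eqref{eq:safe} is exponential with rate $p_t(x_t)/\rho$.
The minimum of the right sides is an independent exponential with rate $1-p_t(x_t)$.
The first is the smaller with probability $\low_t$.
\end{proof}

Let $M$ be the least power of two that is at least $48n^2N^2$.
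Cut $[0,\infty)$ into consecutive intervals $I_0,\ldots,I_{M-1}$, each of probability $1/M$ under the exponential distribution.
Each has length at least $1/M$, so we can fix easily computed rationals $T(k)\in I_k$ with $O(\log M)$ bits.
A vector of {\em tickets} $(k_y)\in\{0,\ldots,M-1\}^N$ stands for the clocks $E_y=T(k_y)$.

\begin{lemma}\label{lem:tickets}
Uniformly random tickets are safe for position $t$ with probability at least $\low_t-N/M$.
\end{lemma}
\begin{proof}
Draw exponential clocks, and let $k_y$ be the index of the interval containing $E_y$.
The vector $(k_y)$ is uniform.
With probability at least $\low_t-N/M$, the clocks are safe, $k_{x_t}>0$, and $k_y<M-1$ for all $y\ne x_t$.
In that event, subtract 1 from $k_{x_t}$ and add 1 to every other ticket.
The new tickets give $x_t$ a smaller clock than $E_{x_t}$ and give each other item $y$ a larger clock than $E_y$, so they are safe.
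This change of tickets is injective, and the bound follows.
\end{proof}

Let $N'<2N$ be the least power of two that is at least $N$, and let $b=6\log M$.
Identify $\bits^b$ with the field of $2^b$ elements.
A key is a list of affine maps $h_1,\ldots,h_{\log N'}$ of this field, so it has $2b\log N'$ bits.
Following Nisan, let $G_0(s)$ be the ticket given by the first $\log M$ bits of $s$, and let
\[
G_j(s)=\big(G_{j-1}(s),\;G_{j-1}(h_j(s))\big).
\]
Then $G=G_{\log N'}$ produces $N'$ tickets.
A {\em rectangle} is a product of $N'$ sets of tickets.
Its {\em volume} is the probability that it contains a uniformly random vector.

\begin{lemma}\label{lem:nisan}
Given $nM$ rectangles, one can find in polynomial time a key such that, for each rectangle,
the fraction of seeds that $G$ maps into it is within $2N/M^2$ of its volume.
\end{lemma}
\begin{proof}
Choose $h_1,h_2,\ldots$ in order.
For a rectangle and an aligned block $B$ of $2^j$ coordinates,
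let $A_B$ be the set of seeds $s$ such that $G_j(s)$ satisfies the rectangle's constraints on $B$.
If $B$ has halves $B_0$ and $B_1$, then $A_B=A_{B_0}\cap h_j^{-1}(A_{B_1})$.

For a random affine map $h_j$, the values $h_j(s)$ are uniform and pairwise independent.
So the expected density of $A_B$ is the product of the densities of $A_{B_0}$ and $A_{B_1}$, and its variance is at most $2^{-b}$.
By Chebyshev's inequality, it deviates from that product by more than $M^{-2}$ with probability at most $M^4/2^b=M^{-2}$.
There are at most $nMN<M^2$ pairs of a rectangle and a block,
so some $h_j$ has deviation at most $M^{-2}$ for all of them.
Find it by trying all $M^{12}$ maps.

Let $e_j$ be the largest difference between the density of $A_B$ and the volume of the constraints on $B$, over blocks of size $2^j$.
Then $e_0=0$ and $e_j\le2e_{j-1}+M^{-2}$, so $e_{\log N'}\le N'/M^2$.
\end{proof}

\begin{proof}[Proof of Thm.~\ref{thm:fcfs}]
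Let $\first(\kappa,s,q)$ be the output of \fcfs{} under $q$ on the first $N$ tickets of $G(s)$.
For each position $t$ and ticket $k$, the vectors that are safe for $t$ and give ticket $k$ to $x_t$ form a rectangle.
Apply Lemma~\ref{lem:nisan} to these $nM$ rectangles, and let $\Gamma_t$ be the set of seeds whose tickets are safe for $t$.
Lemma~\ref{lem:race} gives (i).
The $M$ rectangles for position $t$ are disjoint, so by Lemmas~\ref{lem:tickets} and~\ref{lem:nisan}
the density of $\Gamma_t$ is at least $\low_t-3N/M$.
This gives (ii).
\end{proof}

\section{Compressing the seeds}\label{sec:seeds}

The encoder now holds a set of acceptable seeds for each position.
The decoder knows nothing about these sets, not even their sizes.
This section shows that it does not need to.

\begin{theorem}\label{thm:seeds}
For each $n$ and $b$ there is a prefix-free set of codewords,
with a polynomial-time map from codewords to lists $(s_1,\ldots,s_n)$ of $b$-bit seeds, such that the following holds.
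Given nonempty sets $\Gamma_t\subseteq\bits^b$, listed explicitly,
a deterministic polynomial-time algorithm finds a codeword whose list has $s_t\in\Gamma_t$ for all $t$, and whose length is at most
\[
\sum_{t=1}^n\log\frac{2^b}{|\Gamma_t|}~+~O(b\,n^{21/22}\log n).
\]
\end{theorem}

We may assume that $n$ is a power of two, by adding positions with $\Gamma_t=\bits^b$.
We will choose the seeds one bit at a time, using the following problem.

A {\em bit instance} of size $m$ gives, for each $t\in[m]$, a distribution $\pi_t$ on $\bits$
and a cost function $f_t:\bits\to\mathbb{R}\cup\{\infty\}$ that is finite on the support of $\pi_t$.
Its {\em value} is
\[
\val=\sum_{t=1}^m\big(\E_{\pi_t}[f_t]+1-H(\pi_t)\big).
\]
A {\em solution} is a codeword $c$, which determines a string $u\in\bits^m$ by a rule that does not depend on the instance.
The {\em cost} of the solution is $|c|+\sum_tf_t(u_t)$.

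\begin{lemma}\label{lem:bits}
For each power of two $n$ there is a prefix-free set of codewords, decodable in polynomial time,
for which a deterministic polynomial-time algorithm solves every bit instance of size $n$ at cost at most $\val+O(n^{21/22}\log n)$.
\end{lemma}

For a distribution $\pi$ on $\bits$, let $z(\pi)=2\sqrt{\pi(0)\pi(1)}$.
This is 0 for a constant bit and 1 for a fair bit.
For an instance, let $\bar z$ be the average of the $z(\pi_t)$.
Let $g(z)=\sqrt{z(1-z)}$, which is concave and satisfies $|g(z)-g(z')|\le\sqrt{|z-z'|}$ on $[0,1]$.
The proof of the lemma goes as follows.
\begin{enumerate}
\item {\em An instance with $\bar z$ near 0 or near 1 can be solved directly.}
The loss per bit is proportional to $g(\bar z)$.
\item {\em Pairing the bits splits an instance into two of half the size, on which $g(\bar z)$ is smaller on average.}
The first consists of the parities of the pairs, and the second of what remains once the parities are fixed.
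\item {\em The recursion needs no randomness.}
The second instance depends on the parities chosen for the first.
We charge that dependence to the costs in the first instance, which is why the lemma allows arbitrary costs.
\end{enumerate}

Let $R\ge2$ be the least power of two that is at least $n^{1/11}$, and let $L=1+\log R$.

\begin{lemma}\label{lem:base}
An instance of size $R$ can be solved at cost at most $\val+LR\,g(\bar z)+3$.
\end{lemma}
\begin{proof}
The first bit of the codeword selects one of two formats.
The encoder finds the best codeword of each format and uses the cheaper one.

In the first format, $u$ is written out in full, and each $u_t$ is taken to minimize $f_t$.
The cost is at most $1+\val+\sum_tH(\pi_t)$.
Jensen's inequality gives $H(\pi)\le2\log(\sqrt{\pi(0)}+\sqrt{\pi(1)})=\log(1+z(\pi))\le2z(\pi)$.
So the cost is at most $\val+2R\bar z+1$.
This suffices when $\bar z\le1/2$, since then $\bar z\le g(\bar z)$, and $L\ge2$.

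The second format gives a default bit $d$, then lists the positions with $u_t\ne d$.
Each listed position takes $L$ bits (a 1 followed by its index), and a 0 ends the list.
Given $d$, the best choice can be made separately at each position.
To bound its cost, let $\beta_t=|\pi_t(0)-\pi_t(1)|$ and consider the following random choice.
Take $d$ uniform.
If $d$ is the less likely value under $\pi_t$, list position $t$ with probability $\beta_t$; otherwise do not list it.
Then $u_t$ has distribution $\pi_t$, and $t$ is listed with probability $\beta_t/2$.
Since $H(\pi_t)\le1$, the best cost is at most $\val+3+(L/2)\sum_t\beta_t$.
Now $\beta_t=\sqrt{1-z(\pi_t)^2}\le\sqrt{2(1-z(\pi_t))}$,
so by concavity this is at most $\val+3+LR\sqrt{(1-\bar z)/2}$.
This suffices when $\bar z\ge1/2$.
\end{proof}

The next observation is the source of all progress in the recursion.
Let $\theta=2^{-1/20}$.

\begin{observation}\label{obs:contract}
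If $z\in[0,1]$ and $z\sqrt{2-z^2}\le w\le2z-z^2$, then $g(z^2)+g(w)\le2\theta\,g(z)$.
\end{observation}
\begin{proof}
Let $w_0=z\sqrt{2-z^2}$.
Then $w_0\ge z$ and $1-w_0^2=(1-z^2)^2$, so $1-w\le1-w_0\le(1-z^2)^2/(1+z)$.
Multiplying by $w\le z(2-z)$ gives $g(w)^2\le g(z)^2(2-z)(1-z^2)$.
Also $g(z^2)^2=g(z)^2z(1+z)$.
Hence $g(z^2)+g(w)\le S(z)\,g(z)$, where
\[
S(z)=\sqrt{z(1+z)}+\sqrt{(1-z)(2+z-z^2)}.
\]
Each term is the geometric mean of two non-negative concave functions, so $S$ is concave on $[0,1]$.
Direct evaluation gives $S(0.55)<1.929$ and $|S'(0.55)|<0.003$.
Thus $S<1.931<2\theta$ on $[0,1]$.
\end{proof}

Consider an instance whose size $m$ is a power of two greater than $R$.
Index its positions by strings of $\log m$ bits.
Each nonzero string $a$ defines a {\em pairing}, which pairs $t$ with $t\oplus a$.
For a pair $e=(t,t')$ with $t<t'$, draw $B\sim\pi_t$ and $B'\sim\pi_{t'}$ independently, and let $S_e=B\oplus B'$.
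Let $\pi^-_e$ be the distribution of $S_e$.
For each $s$ in its support, let $\pi^+_{e,s}$ be the distribution of $B'$ given $S_e=s$.

Write $z=z(\pi_t)$ and $z'=z(\pi_{t'})$. Then
\begin{equation}\label{eq:polar}
\E\big[z(\pi^+_{e,S_e})\big]=zz'
\qquad\text{and}\qquad
z(\pi^-_e)=\phi(z,z'):=\sqrt{z^2+z'^2-z^2z'^2}.
\end{equation}
The first identity holds because each parity $s$ contributes $2\sqrt{\pi_t(0)\pi_t(1)\pi_{t'}(0)\pi_{t'}(1)}$.
The second holds because the bias $\sqrt{1-z(\cdot)^2}$ of a parity is the product of the two biases.
Let $A_a$ and $D_a$ be the averages of $zz'$ and of $\phi(z,z')$ over the $m/2$ pairs of pairing $a$.

\begin{lemma}[pairing]\label{lem:pairing}
Some pairing $a$ has $g(A_a)+g(D_a)\le2\theta\,g(\bar z)+2/\sqrt m$.
\end{lemma}
\begin{proof}
First let $z$ and $z'$ come from two independent uniformly random positions.
Then $\E[zz']=\bar z^2$.
Let $w=\E[\phi(z,z')]$.
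We have $\phi(z,z')\le z+z'-zz'$, because the squares of the two sides differ by $2zz'(1-z)(1-z')$.
So $w\le2\bar z-\bar z^2$.
Moreover $\phi$ is convex in each argument, being the Euclidean norm of an affine function of that argument.
So $w\ge\phi(\bar z,\bar z)=\bar z\sqrt{2-\bar z^2}$.

A random pair from a random pairing is a uniformly random pair of distinct positions,
and two independent positions coincide with probability $1/m$.
Hence, for random $a$, $\E[A_a]$ is within $1/m$ of $\bar z^2$ and $\E[D_a]$ is within $1/m$ of $w$.
By concavity, $\E[g(A_a)+g(D_a)]\le g(\bar z^2)+g(w)+2/\sqrt m$.
Now apply Observation~\ref{obs:contract}.
\end{proof}

\begin{figure}[t]
\centering
\framebox{\parbox{0.95\textwidth}{\small\sf\setlength{\parskip}{2pt}
input: {\em a bit instance $(\pi,f)$ of size $m=2^jR$}\\
output: {\em a codeword, and the string $u\in\bits^m$ that it determines}

1. If $j=0$, return the solution from Lemma~\ref{lem:base}.

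2. Find a pairing $a$ as in Lemma~\ref{lem:pairing}, by trying all of them.

3. Recursively solve the instance $(\pi^-_e,f^-_e)_e$, obtaining a codeword $c^-$ and bits $(s_e)$.

4. Recursively solve the instance $(\pi^+_{e,s_e},f^+_{e,s_e})_e$, obtaining a codeword $c^+$ and bits $(v_e)$.

5. Return the codeword $a\,c^-c^+$. For each pair $e=(t,t')$, it determines $u_t=s_e\oplus v_e$ and $u_{t'}=v_e$.
}}
\caption{The algorithm for Lemma~\ref{lem:bits}. The costs $f^-$ and $f^+$ are defined in its proof.}\label{fig:solve}
\end{figure}

\begin{proof}[Proof of Lemma~\ref{lem:bits}]
The algorithm is in Fig.~\ref{fig:solve}.
By induction, its codewords are self-delimiting, and they determine $u$ without reference to the instance.
We show that it solves any instance of size $m=2^jR$ at cost at most
\begin{equation}\label{eq:induct}
\val+L\theta^j\,m\,g(\bar z)+r_j,
\qquad\text{where } r_0=3 \text{ and } r_j=2r_{j-1}+O(L\sqrt m).
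\end{equation}
Lemma~\ref{lem:base} is the case $j=0$.
Let $j\ge1$, and write $K=L\theta^{j-1}$, $A=A_a$ and $D=D_a$.

Let $\ell$ be the tangent line to $g$ at the point of $[1/m,1-1/m]$ nearest to $A$.
Then $\ell\ge g$ on $[0,1]$, the slope of $\ell$ is at most $\sqrt m$ in absolute value, and $\ell(A)\le g(A)+1/\sqrt m$.
For each pair $e=(t,t')$ and each $s$ in the support of $\pi^-_e$, define
\begin{align*}
f^+_{e,s}(v)&=f_t(s\oplus v)+f_{t'}(v),\\
f^-_e(s)&=\E_{\pi^+_{e,s}}\big[f^+_{e,s}\big]+1-H(\pi^+_{e,s})+K\,\ell\big(z(\pi^+_{e,s})\big).
\end{align*}
For $s$ outside the support, let $f^-_e(s)=\infty$.
By induction Step 3 has finite cost, so each $s_e$ is in the support and Step 4 is well defined.

Apply~\eqref{eq:induct} to Step 4, and bound $g$ by the affine function $\ell$. This gives
\[
|c^+|+\sum_tf_t(u_t)~\le~\sum_ef^-_e(s_e)+r_{j-1}.
\]
Next consider Step 3.
The chain rule gives $H(S_e)+H(B'\mid S_e)=H(\pi_t)+H(\pi_{t'})$.
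With~\eqref{eq:polar}, this shows that the instance in Step 3 has value $\val+K(m/2)\ell(A)$, and that its average $z$ is $D$.
So~\eqref{eq:induct} gives
\[
|c^-|+\sum_ef^-_e(s_e)~\le~\val+K\frac m2\big(\ell(A)+g(D)\big)+r_{j-1}.
\]
By Lemma~\ref{lem:pairing}, $\ell(A)+g(D)\le2\theta g(\bar z)+3/\sqrt m$.
Adding the two displayed inequalities and the $\log m$ bits for $a$ proves~\eqref{eq:induct}.

At the top level $2^j=n/R$.
There $L\theta^jn=Ln(R/n)^{1/20}$ and $r_j=O(Ln/\sqrt R)$, and both are $O(n^{21/22}\log n)$.

It remains to check the running time.
There are fewer than $2n$ calls.
Store each distribution exactly, as a pair of integer weights.
Their bit length $\lambda$ grows to at most $2\lambda+1$ at each of at most $\log n$ levels, so it stays polynomial.
Round each finite $f^-_e(s)$ up to a rational, with error at most $1/m$,
and compare pairings to within $1/\sqrt m$.
These errors are absorbed by the $O(L\sqrt m)$ term in~\eqref{eq:induct}.
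\end{proof}

\begin{proof}[Proof of Thm.~\ref{thm:seeds}]
For a string $v$ of at most $b$ bits, let $\gamma_t(v)$ be the fraction of its $b$-bit extensions that lie in $\Gamma_t$.
Proceed in $b$ rounds.
Before each round we have a prefix $v_t$ of each seed, initially empty, with $\gamma_t(v_t)>0$.
Form the bit instance
\[
\pi_t(u)=\frac{\gamma_t(v_tu)}{2\gamma_t(v_t)},\qquad f_t(u)=\log\frac1{\gamma_t(v_tu)}.
\]
Its value is $\sum_t\E_{u\sim\pi_t}[f_t(u)+\log(2\pi_t(u))]=\sum_t\log(1/\gamma_t(v_t))$.
Round the finite costs up, each by at most $1/n$, and apply Lemma~\ref{lem:bits}.
We get a codeword $c$ and bits $u_t$ with
\[
|c|+\sum_t\log\frac1{\gamma_t(v_tu_t)}~\le~\sum_t\log\frac1{\gamma_t(v_t)}+O(n^{21/22}\log n).
\]
In particular each $\gamma_t(v_tu_t)$ is positive.
Output $c$ and append $u_t$ to $v_t$.

After $b$ rounds each $\gamma_t(v_t)$ is positive and so equals 1, meaning that $v_t\in\Gamma_t$.
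The $b$ inequalities telescope to the stated length.
\end{proof}

\section{Lower bounds on the price of mismatch}\label{sec:lower}

The bounds in this section use $\Delta$-close distributions.
These have logit mismatch at most $\Delta\ln2$ and distortion at most $2^{2\Delta}$,
so the bounds apply under all three notions.
Codes here may use shared randomness and unlimited computation, and need not be prefix-free.

\begin{theorem}\label{thm:lower}
For all $\Delta,\delta>0$ there are an alphabet size $N$, a number $\eta>0$, and a finite set $\mathcal Q$ of distributions on $[N]$,
such that the following holds for all large $n$.
Consider any code of either of these two kinds:
\begin{itemize}
\item[(i)] it decodes correctly whenever each $q_t$ is $\Delta$-close to $p_t$; or
\item[(ii)] its decoder is one-pass, and it errs with probability at most $\eta$
when each $q_t$ is drawn independently and uniformly from the members of $\mathcal Q$ that are $\Delta$-close to $p_t$
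(for all inputs for which such members exist).
\end{itemize}
Then there are $p_1,\ldots,p_n$ such that, for $x$ drawn from $p_1\times\cdots\times p_n$,
the expected length of the codeword is at least $\sum_tH(p_t)+(2\Delta-\delta)n$.
\end{theorem}

\paragraph{The hard instance.}
The idea is to hide the true item among a crowd of less likely items that is about $2^{2\Delta}$ times larger than its own.
Fix a rational $\alpha$ with $1<\alpha<2^\Delta$, let $\sigma=\alpha^2$, and fix an integer $J\ge2$.
Give each item $y$ an independent {\em level} in $\{0,\ldots,J\}$, choosing level $j$ with probability $\mu_j$ proportional to $\sigma^j$.
An item at level $j$ has weight $w_y=\sigma^{-j}$.
Write $|w|$ for the total weight, let $p=w/|w|$, and draw an item $X$ from $p$.
Obtain the weight vector $r$ from $w$ by increasing the level of $X$ by one, unless that level is already $J$.

\begin{lemma}\label{lem:hide}
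For suitable $\alpha$ and $J$, and all large $N$, we have $H(X\mid r)\ge\E[H(p)]+2\Delta-\delta/3$.
\end{lemma}
\begin{proof}
Fix a value of $r$, and let $\mu(r)$ be the probability that $w$ takes this value.
There are two ways to obtain $r$ with $X=y$.
If $y$ has level at least 1 in $r$, then $w$ may be $r$ with the weight of $y$ multiplied by $\sigma$.
This has probability $(\mu(r)/\sigma)\cdot\sigma r_y/|w|$, where $|r|\le|w|\le|r|+1$.
If $y$ has level $J$ in $r$, then $w$ may also equal $r$, which has probability $\mu(r)r_y/|r|$.

So let $m_y$ be 0, 1 or 2 according to whether the level of $y$ in $r$ is 0, is strictly between 0 and $J$, or is $J$.
With $S=\sum_ym_yr_y$, we get
\[
\Pr[X=y\mid r]~\le~\frac{m_yr_y}{S}\Big(1+\frac1{|r|}\Big).
\]
Therefore
\[
H(X\mid r)-\E[H(p)]
~=~\E\Big[\log\frac{p(X)}{\Pr[X\mid r]}\Big]
~\ge~\E\Big[\log\frac{w_X}{r_X}-\log m_X+\log\frac S{|w|}-\log\Big(1+\frac1{|r|}\Big)\Big].
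\]
Let $N\to\infty$.
Each level has expected total weight $N\mu_0$.
By Hoeffding's inequality, for any fixed tolerance, all levels are within that relative tolerance of this weight except with probability exponentially small in $N$.
So the level of $X$ in $w$ tends to uniform, and $S/|w|$ tends to $((J-1)+2)/(J+1)=1$.
Since always $\sigma^{-J}/N\le S/|w|\le2$, the exceptional event is negligible and $\E[\log(S/|w|)]\to0$.
Also $|r|\ge N\sigma^{-J}\to\infty$.

Finally, $w_X/r_X=\sigma$ unless $X$ has level $J$ in $w$, and $m_X=2$ exactly when that level is $J-1$ or $J$.
So the right side tends to $(J\log\sigma-2)/(J+1)$.
This exceeds $2\Delta-\delta/3$ when $\alpha$ is near $2^\Delta$ and $J$ is large.
\end{proof}

For a weight vector $r$ and distinct items $y$ and $z$, let $q^{r,y,z}=q^{r,z,y}$ be the distribution obtained
by multiplying $r_y$ and $r_z$ by $\alpha$ and normalizing.
Let $\mathcal Q$ be the finite set of all these distributions.

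\begin{observation}\label{obs:close}
If $N$ is large, then in every outcome, $q^{r,X,z}$ is $\Delta$-close to $p$ for every $z\ne X$.
\end{observation}
\begin{proof}
Before normalization, corresponding weights differ by a factor of at most $\alpha<2^\Delta$.
Both totals lie in $[|r|,|r|+2\alpha]$, and $|r|\ge N\sigma^{-J}$, so their ratio tends to 1.
\end{proof}

\begin{proof}[Proof of Thm.~\ref{thm:lower}]
Fix $N$ large enough for Lemma~\ref{lem:hide} and Observation~\ref{obs:close}.
Draw $n$ independent copies $(w_t,p_t,x_t,r_t)$ of the hard instance.
Let $C$ be the codeword and let $\omega$ be the code's randomness.
In each part we show that
\begin{equation}\label{eq:HC}
H(C)~\ge~n\,\big(H(X\mid r)-\delta/3\big).
\end{equation}
This suffices, for the following reason.
A positive-integer random variable with mean $\lambda$ has entropy at most $\log(e\lambda)$.
So $H(C)\le\E|C|+H(|C|)\le\E|C|+\log(e(\E|C|+1))$.
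Either $\E|C|\ge n\log N\ge nH(X\mid r)$, or the last term is at most $\delta n/3$ for large $n$.
In both cases Lemma~\ref{lem:hide} gives $\E|C|\ge\sum_t\E[H(p_t)]+(2\Delta-\delta)n$.
Some fixed choice of $p_1,\ldots,p_n$ is at least as bad as this average.

\subsection*{Part (i) -- worst-case mismatch.}
Fix $\omega$ and $r_1,\ldots,r_n$.
Suppose that two outcomes consistent with them have different messages $x$ and $x'$ but the same codeword.
For each $t$ let $q_t=q^{r_t,x_t,z}$, where $z=x'_t$ if $x'_t\ne x_t$, and $z$ is any other item if not.
By Observation~\ref{obs:close}, $q_t$ is $\Delta$-close to the encoder's distribution in both outcomes.
The decoder would have to output both $x$ and $x'$, which is impossible.
So $C$ determines $x$ given $\omega$ and the $r_t$, and $H(C)\ge nH(X\mid r)$.

\subsection*{Part (ii) -- random mismatch.}
Let $Y_t=(\omega,C,q_1,\ldots,q_{t-1})$.
The decoder's $t$th output is a function $F_t(Y_t,q_t)$, and it differs from $x_t$ with probability at most $\eta$.
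Given $(Y_t,w_t,x_t)$, the distribution $q_t$ is uniform over at most $|\mathcal Q|$ candidates.
So, except with probability $|\mathcal Q|\eta$, we have $F_t(Y_t,q)=x_t$ for {\em every} candidate $q$.

In that event, $x_t$ is the only item $y$ such that $F_t(Y_t,q^{r_t,y,z})=y$ for all $z\ne y$.
Indeed, $x_t$ passes this test by Observation~\ref{obs:close}, and any other $y$ fails it at $z=x_t$.
By Fano's inequality, $H(x_t\mid Y_t,r_t)\le\delta/3$ if $\eta$ is small enough, independently of $n$.

The triples $V_t=(w_t,x_t,q_t)$ are independent of each other and of $\omega$. Hence
\[
H(C)~\ge~\sum_tI(C;V_t\mid\omega,V_{<t})~=~\sum_tI(C,\omega,V_{<t};V_t)~\ge~\sum_tI(Y_t;x_t\mid r_t).
\]
Each term on the right is at least $H(X\mid r)-\delta/3$, which proves~\eqref{eq:HC}.
\end{proof}

\section{The FCFS code for MSC}\label{sec:code}

We now assemble the code from Thms.~\ref{thm:fcfs} and~\ref{thm:seeds}.

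\begin{theorem}\label{thm:code}
There is a deterministic prefix-free code for MSC, with a polynomial-time encoder and a polynomial-time one-pass decoder,
that decodes correctly whenever each $q_t$ has distortion at most $\rho$ from $p_t$.
On every input, the length of the codeword is at most
\[
\sum_{t=1}^n\log\frac1{\low_t}+O\big(n^{21/22}\log^2(nN)\big)
~\le~\sum_{t=1}^n\log\frac1{p_t(x_t)}+n\log\rho+O\big(n^{21/22}\log^2(nN)\big).
\]
The hidden constant is absolute, and the decoder need not know $\rho$.
\end{theorem}
\begin{proof}
Call position $t$ {\em rare} if $\low_t<1/(8nN)$.
The encoder computes $\kappa$ and the sets $\Gamma_t$ by Thm.~\ref{thm:fcfs},
and replaces $\Gamma_t$ by $\bits^b$ at the rare positions.
The codeword has three parts:
\begin{enumerate}
\item the key $\kappa$;
\item for each rare position, a 1 followed by $t$ and $x_t$, with a 0 to end the list;
\item the codeword from Thm.~\ref{thm:seeds} for $\Gamma_1,\ldots,\Gamma_n$.
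\end{enumerate}
The decoder first recovers the key, the list, and the seeds $s_1,\ldots,s_n$.
This uses none of the $q_t$.
At position $t$ it outputs the listed item if there is one, and $\first(\kappa,s_t,q_t)$ otherwise.
This is $x_t$, by Thm.~\ref{thm:fcfs}(i).

The key has $O(\log^2(nN))$ bits.
A rare position takes at most $1+\lceil\log n\rceil+\lceil\log N\rceil\le\log(8nN)<\log(1/\low_t)$ bits in the list,
and adds nothing to the sum in Thm.~\ref{thm:seeds}.
At any other position, Thm.~\ref{thm:fcfs}(ii) gives $|\Gamma_t|/2^b\ge\low_t(1-1/(2n))$.
Since $(1-1/(2n))^n\ge1/2$, these factors cost at most one bit in total.
As $b=O(\log(nN))$, the bound follows.
\end{proof}

When $x$ is drawn from the encoder's model, the expectation of $\sum_t\log(1/p_t(x_t))$ is the entropy of $x$.
So Thms.~\ref{thm:lower} and~\ref{thm:code} determine the price.

\begin{corollary}\label{cor:price}
The price of mismatch is exactly $2\Delta$ bits per item for $\Delta$-close distributions,
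exactly $2\epsilon\log e$ bits for logit mismatch $\epsilon$,
and exactly $\log\rho$ bits for distortion $\rho$.
\end{corollary}

The encoder need not wait for the whole message.
Given $0<\delta<1/2$, apply Thm.~\ref{thm:code} to consecutive blocks of $m=(\log N/\delta)^{O(1)}$ items.
The delay is then $m$, the time is linear in $n$, and the overhead is at most $n\log\rho+\delta(n+m)$.

Finally, the sharper length in Thm.~\ref{thm:code} is optimal, up to the lower-order term, for every alphabet size and around every source.

\begin{observation}\label{obs:pointwise}
Fix any $q_1,\ldots,q_n$ and any prefix-free code that is correct for distortion $\rho$.
Then some input, with each $q_t$ at distortion at most $\rho$ from $p_t$, has codeword length at least $\sum_t\log(1/\low_t)$.
\end{observation}
\begin{proof}
For each message $x$, obtain $p_t$ from $q_t$ by multiplying the weight of $x_t$ by $\rho$ and normalizing.
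Then $\low_t=q_t(x_t)$.
The same distributions $q_t$ are admissible for all these inputs, so their codewords $c_x$ are distinct.
Kraft's inequality gives $\sum_x2^{-|c_x|}\le1=\sum_x\prod_tq_t(x_t)$.
Hence $2^{-|c_x|}\le\prod_t\low_t$ for some $x$.
\end{proof}

\end{document}
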